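\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\Si}{S_{\rm im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tz}{\tilde z}

\begin{document}

\title[Absence of shocks for the 1D Euler--Riesz system]{Absence of shocks and modified scattering for the Euler--Riesz system in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive Euler--Riesz system on the line near a constant state, with a general pressure law and the force $\pa_x|D|^{-\sigma}(\rho-1)$. For every $0<\sigma\le1$ we prove that small, smooth, localized and neutral perturbations never form shocks. The solutions are global, decay at the linear rate $t^{-1/2}$, and scatter after a logarithmic phase correction. No other $\sigma\in(0,2)$ allows this decay estimate. The system has neither a scaling nor a Lorentz symmetry, and its quadratic phases vanish at zero frequency. An algebraic identity between phase and group velocities takes the place of the missing vector field.
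\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Euler--Riesz system on the line,
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\qquad (x,t)\in\R\times\R_+,\\
&\pa_t(\rho u)+\pa_x\big(\rho u^2+P(\rho)\big)=-\rho\,\pa_x|D|^{-\sigma}(\rho-1),
\end{aligned}
\end{equation}
with data $(\rho,u)|_{t=0}=(1+n_0,u_0)$. The unknowns are the density $\rho$ and the velocity $u$, and $D=-i\pa_x$. The pressure $P$ is any function that is smooth near $1$ and satisfies $P'(1)>0$. After a rescaling we may assume $P'(1)=1$.

The value $\sigma=2$ gives the Euler--Poisson system for electrons, and $\sigma=1$ gives the logarithmic interaction. Solutions of \eqref{ER} are also the plane waves of the Euler--Riesz system with the same $\sigma$ in any dimension. In particular, $\sigma=1$ describes plane waves for the Manev interaction in $\R^3$ and for a sheet of electrons with the three-dimensional Coulomb force.

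\subsection{Main result}

Without the force, arbitrarily small perturbations of a genuinely nonlinear gas break down in finite time \cite{Lax,Sid}. Guo \cite{G} discovered that the Coulomb force prevents this for irrotational flows in three dimensions. The two-dimensional case was settled in \cite{IP,LW}. The one-dimensional case, where dispersion is weakest, was settled by Guo, Han and Zhang \cite{GHZ} for $P=\rho^3/3$. All of these works rest on the Klein--Gordon structure of the linearized system.

For Riesz interactions, local well-posedness and blow-up for large data were obtained by Choi and Jeong \cite{CJ}, and global expanding solutions on a zero background by Danchin and Ducomet \cite{DD}. Near a constant state, Choi, Jung and Lee \cite{CJL} constructed global irrotational solutions in three dimensions for $0<\sigma<2$. These were later shown to be inviscid limits \cite{SXZ}. The argument of \cite{CJL} needs a decay rate that is integrable in time. On the line the rate is at best $t^{-1/2}$, so that even cubic terms have long range. To our knowledge, global regularity near a constant state has not been proved for \eqref{ER} for any $0<\sigma<2$.

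We show that the Riesz force does suppress shocks in one dimension. Put $n=\rho-1$ and
\[
q(\xi)=(1+|\xi|^{-\sigma})^{1/2},\qquad \omega(\xi)=\xi q(\xi),\qquad U_\pm=q(D)n\pm\rho u .
\]
The functions $U_+$ and $U_-$ are the waves moving to the right and to the left.

\begin{theorem}\label{main}
Let $0<\sigma\le1$. There are an integer $s$ and constants $\e_0,C>0$ with the following property. If
\begin{equation}\label{data}
\int_\R n_0\,dx=0,\qquad \|\la x\ra(n_0,u_0)\|_{H^s}\le\e\le\e_0,
\end{equation}
then \eqref{ER} has a unique global solution with $U_\pm\in C([0,\infty);H^s)$, and
\begin{equation}\label{bounds}
\|(n,u)(t)\|_{W^{2,\infty}}\le C\e(1+t)^{-1/2},\qquad \|(n,u)(t)\|_{H^s}\le C\e(1+t)^{C\e^2}.
\end{equation}
Moreover, there are real functions $\gamma_\pm$ on $\R\setminus\{0\}$, independent of the data, and $F_\pm\in L^2(\R)$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\big\|e^{\pm it\omega}\widehat{U_\pm}(t)-e^{i\gamma_\pm|F_\pm|^2\log t}F_\pm\big\|_{L^2}=0 .
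\end{equation}
\end{theorem}

\begin{remark}
Neutrality is also assumed in \cite{GHZ}. For $\sigma=1$ it is necessary for localized data to have finite energy. No condition is imposed on the total momentum.
\end{remark}

\begin{remark}
The range of $\sigma$ cannot be enlarged within $(0,2)$. For $1<\sigma<2$, the function $\omega''$ has a simple zero on $(0,\infty)$; see \cite{CJL}. Linear waves that carry this frequency decay only like $t^{-1/3}$. The first bound in \eqref{bounds} would pass to the linearized flow as $\e\to0$, so it fails. We do not decide whether small solutions remain smooth in that range.
\end{remark}

\subsection{Difficulties and strategy of the proof}

As in other long-range problems \cite{HN,KP,IPu,AD,GHZ}, we combine energy estimates, a weighted estimate for the linear profile, and an asymptotic ODE. The weighted estimate is the main difficulty. It usually comes from a symmetry, namely Lorentz boosts in \cite{GHZ} and scaling in \cite{AD,IPu,SW}. System \eqref{ER} has neither. Ifrim and Tataru \cite{IT} treat general dispersion relations by adding a nonlinear correction to the linear vector field, and we use this idea. Their equations, however, are cubic and invariant under phase rotation. Ours is quadratic and quasilinear, and the normal form of \cite{Sh} is singular at zero frequency. The singularity becomes stronger as $\sigma\to0$.

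\smallskip
\textbf{Step 1} (Normal transformation). We remove only the interactions between three comparable frequencies. This gives a bounded change of unknown $U\mapsto V$. The remaining quadratic interactions contain a low frequency. In them the incoming waves have different group velocities, or else a derivative compensates for their closeness. By integration by parts in frequency, as in \cite{GMS}, they decay faster than $t^{-1}$.

\smallskip
\textbf{Step 2} (A substitute for the symmetry). Let $\Gamma$ act as $\xi\pa_\xi$ on the profile. Commuting $\Gamma$ with the nonlinearity produces a factor $t$. The group velocity is a simple rational function of the phase velocity, and this gives the division formula \eqref{div}, valid for interactions of every order. It trades the factor $t$ for a time derivative and for terms in which $\Gamma$ falls on one input. In the quadratic terms $\Gamma$ falls only on the higher frequency, so no singular normal form occurs.

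\smallskip
\textbf{Step 3} (Weighted estimate). We estimate $\Gamma V$ in $\dot H^{-\beta}\cap\dot H^1$, with $\beta$ slightly below $1/2$. The critical terms have size $t^{-1}$ and appear to lose derivatives. We show that those which lose derivatives are either nonresonant or cancel, because their symbols are purely imaginary.

\smallskip
\textbf{Step 4} (Decay and energy estimates). The asymptotic ODE preserves the modulus of the profile, which gives the sharp decay. A modified energy in the spirit of \cite{HITW} then controls the $H^s$ norm.

\subsection{Notation and preliminaries}

We set $\tau=\sigma/2\in(0,1/2]$ and $\hat f=(2\pi)^{-1}\int e^{-ix\xi}f\,dx$. The operators $P_N$, $N\in2^{\mathbb Z}$, are homogeneous Littlewood--Paley projections, and $\|\cdot\|_p$ is the $L^p$ norm. The group velocity $v=\omega'$ is even and decreasing in $|\xi|$. A direct computation, using $\tau\le1/2$, gives
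\begin{equation}\label{v}
v=(1-\tau)q+\frac\tau q,\qquad q-v=\frac{\tau|\xi|^{-\sigma}}{q},\qquad |\xi|^{-1-\tau}\la\xi\ra^{-2}\lesssim|v'|\lesssim|\xi|^{-1-\tau}.
\end{equation}

Our functions have two real components, indexed by a \emph{family} $\mu=\pm$. For a symbol $m$ depending on $(\mu_j,\xi_j)_{0\le j\le k}$, the component $\mu_0$ of $\M[m](f_1,\dots,f_k)$ has the Fourier transform
\[
\sum_{\mu_1,\dots,\mu_k}\int_{\xi_1+\dots+\xi_k=\xi_0}m\prod_{j=1}^k\hat f_{j,\mu_j}(\xi_j).
\]
We write $N_j$ for $|\xi_j|$ or for its dyadic size. The quantities $N_{\min}$ and $N_{\max}$ are taken over $0\le j\le k$. We also put
\[
c_j=\mu_jq(\xi_j),\qquad v_j=\mu_jv(\xi_j),\qquad \Phi=\xi_0c_0-\sum_{j=1}^k\xi_jc_j .
\]
Let $\pa_{jl}=\pa_{\xi_j}-\pa_{\xi_l}$ for $j,l\ge1$, and let $\pa_{0l}=\pa_{\xi_0}+\pa_{\xi_l}$. We say that $m\in S(W)$ if, for every $r\ge0$,
\begin{equation}\label{class}
|\pa_{j_1l_1}\cdots\pa_{j_rl_r}m|\lesssim W\la N_{\max}\ra^{C_r}\prod_{a=1}^r\min(N_{j_a},N_{l_a})^{-1}.
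\end{equation}
We call $\la N_{\max}\ra^{C_r}$ the \emph{loss}. Only a bounded number of derivatives is ever used. The class $\Si(W)$ consists of the purely imaginary members of $S(W)$. All our operators preserve real functions, so their purely imaginary symbols are odd. All cutoffs in frequency are smooth and even.

\begin{lemma}\label{mult}
Let $m\in S(W)$.
\begin{enumerate}
\item[(i)] If $1/p=\sum1/p_j$, then $\|P_{N_0}\M[m](P_{N_1}f_1,\dots,P_{N_k}f_k)\|_p\lesssim W\la N_{\max}\ra^C\prod\|P_{N_j}f_j\|_{p_j}$.
\item[(ii)] If $k=2$, $W=W(N_2)$, and $N_1\lesssim N_2$ on the support of $m$, then
\[
\|\M[m](f,P_Mg)\|_2\lesssim W(M)\la M\ra^C\|f\|_2\|P_Mg\|_\infty .
\]
\item[(iii)] Insert $\M[m']$, with $m'\in S(W')$ and output frequency $\eta$, into one slot of $\M[m]$. Suppose that $|\eta|$ is comparable to the largest input frequency of $m'$, or to the largest of the other frequencies of $m$. Then the composite symbol belongs to $S(WW')$.
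\end{enumerate}
\end{lemma}

\begin{proof}
For (i), eliminate a largest frequency. The localized symbol is then a bump function of the others, and its inverse Fourier transform is integrable. For (ii), use the variables $(\xi_1,\xi_2)$ where $N_1\ll M$ and $(\xi_0,\xi_2)$ elsewhere, and expand in a Fourier series in $\xi_2$ alone. The coefficients are bounded multipliers in the other variable. For (iii), note that $|\eta|\gtrsim\min(N_j,N_l)$ whenever $\pa_{jl}$ moves $\eta$.
\end{proof}

\subsection{Organization of the paper}

Section \ref{s2} introduces the normal transformation and the basic identities. Section \ref{s3} sets up the bootstrap and treats nonresonant interactions. The weighted estimate is proved in Section \ref{s4} and the decay estimate in Section \ref{s5}. Section \ref{s6} contains the energy estimate and the proof of Theorem \ref{main}.

\section{Normal transformation}\label{s2}

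Let $J=\rho u$ and $(Lf)_\mu=(\pa_t+i\mu\omega(D))f_\mu$. Then \eqref{ER} is equivalent to
\begin{equation}\label{Ueq}
(LU)_\mu=-\mu\big(\pa_x\mathcal S+n\,\pa_x|D|^{-\sigma}n\big),\qquad \mathcal S=\frac{J^2}{1+n}+P(1+n)-P(1)-n,
\end{equation}
where $n=\frac12q(D)^{-1}(U_++U_-)$ and $J=\frac12(U_+-U_-)$. The quadratic part of the right-hand side is $\M[m_2](U,U)$, with
\begin{equation}\label{m2}
m_2=-\frac{i\mu_0}4\sum_{j=1}^2\Big(\mu_1\mu_2\xi_j+\frac{P''(1)\xi_j+\xi_j|\xi_j|^{-\sigma}}{2q(\xi_1)q(\xi_2)}\Big).
\end{equation}
The quotient $(\xi_1|\xi_1|^{-\sigma}+\xi_2|\xi_2|^{-\sigma})/\xi_0$ belongs to $S(N_{\max}^{-\sigma})$. Indeed, it is a divided difference if $N_0\ll N_{\max}$, and otherwise we use $\sigma\le1$. Since $1/q\le|\xi|^\tau$, it follows that $m_2\in\Si(N_0)$. The higher Taylor terms of $\pa_x\mathcal S$ also have symbols in $\Si(N_0)$.

\begin{lemma}\label{phase}
Let $k=2$. Then $1/\Phi\in S(N_{\min}^{\tau-1})$, with a loss involving only $\la N_{\min}\ra$. If $N_{\min}\le N_{\max}/10$ and the two large frequencies have different families, then $1/\Phi\in S(1/\omega(N_{\max}))$, without loss.
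\end{lemma}

\begin{proof}
The three moduli have the form $a\le b\le a+b$. Since $\omega$ is increasing and concave on $(0,\infty)$, \eqref{v} gives
\begin{equation}\label{low}
|\Phi|\ge\omega(a)+\omega(b)-\omega(a+b)\ge a\big(q(a)-v(a)\big)\gtrsim a^{1-\tau}\la a\ra^{-1}.
\end{equation}
If $a\ll b$ and the large frequencies have the same family, then $\pm\Phi=\omega(a)\pm a\int_0^1v(b+\vartheta a)\,d\vartheta$. This lies in $S(\omega(a))$ without loss. The same is true of $\Phi$ if $a\sim b$. For different families, $\pm\Phi=\omega(b)+\omega(a+b)\pm\omega(a)\sim\omega(b)$. The chain rule gives the claims.
\end{proof}

We record two further consequences of \eqref{v}:
\begin{align}
(v_j-v_h)^{-1}&\in S(N_j^\tau)&&\text{if }N_j\le N_h/1.02,\text{ or if }\mu_j\ne\mu_h\text{ and }N_j\lesssim N_h,\label{far}\\
\frac{|\xi_j|-|\xi_h|}{v_j-v_h}&\in S(N_h^{1+\tau})&&\text{if }N_h/2\le N_j\le2N_h.\label{near}
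\end{align}

Define $\Gamma$ by $\widehat{(\Gamma f)_\mu}=e^{-it\mu\omega}\,\xi\pa_\xi(e^{it\mu\omega}\hat f_\mu)$. It commutes with $L$, and
\begin{equation}\label{Gam}
(\Gamma f)_\mu=-x\pa_xf_\mu-f_\mu+\mu t\,v(D)\pa_xf_\mu .
\end{equation}
In the next lemma we display only the arguments that are changed.

\begin{lemma}\label{ident}
For distinct inputs $j$ and $h$ we have
\begin{align}
L\M[m]&=\M[i\Phi m]+\textstyle\sum_l\M[m](Lf_l),\label{time}\\
\Gamma\M[m]&=\M[m\xi_0/\xi_h](\Gamma f_h)+\M[\xi_0\pa_{0h}m]+t\M[i\xi_0(v_0-v_h)m],\label{comm}\\
t\M[i(v_j-v_h)m]&=\M[m/\xi_j](\Gamma f_j)-\M[m/\xi_h](\Gamma f_h)+\M[\pa_{jh}m].\label{space}
\end{align}
Moreover, $w_{jl}=1-\tau-\tau/(c_jc_l)$ and $1/w_{jl}$ are real symbols in $S(1)$, and
\begin{equation}\label{div}
\xi_0(v_0-v_h)=w_{0h}\Phi+\sum_{j\ne0,h}\frac{w_{0h}}{w_{jh}}\,\xi_j(v_j-v_h).
\end{equation}
\end{lemma}

\begin{proof}
In terms of the profiles $e^{it\mu\omega}\hat f_\mu$, the integral defining $\M[m]$ carries the factor $e^{it\Phi}$. We have $\pa_{0h}\Phi=v_0-v_h$ and $\pa_{jh}\Phi=v_h-v_j$. Differentiating in $t$, differentiating in $\xi_0$, and integrating by parts along $\pa_{jh}$ give the first three identities.

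By \eqref{v}, $v_j=(1-\tau)c_j+\tau/c_j$. Hence $v_j-v_l=w_{jl}(c_j-c_l)$. Also $1\ge w_{jl}\ge\tau(1-1/q(\xi_j))\gtrsim\la\xi_j\ra^{-1}$, which gives the symbol bounds. Finally, $\xi_0(c_0-c_h)=\Phi+\sum_{j\ge1}\xi_j(c_j-c_h)$. Multiplying by $w_{0h}$ gives \eqref{div}.
\end{proof}

Let $\chi$ be a symmetric function of $(N_0,N_1,N_2)$, homogeneous of degree zero. We take it equal to $1$ for $N_{\max}\le100N_{\min}$ and to $0$ for $N_{\max}\ge200N_{\min}$. Set
\begin{equation}\label{V}
B=\M[i\chi m_2/\Phi],\qquad V=U+B(U,U),\qquad z=\Gamma V .
\end{equation}
The symbol of $B$ is real and belongs to $S(N_0^\tau)$.

We call a bilinear operator \emph{unbalanced} if its symbol lies in $\Si(N_0)$ and is supported in the union of two regions:
\[
\text{low--high: }N_1\le N_{\max}/100,\qquad\qquad\text{high--high: }N_0\le N_{\max}/100 .
\]
Let $\chi_{lh}$ and $\chi_{hh}$ be the restrictions of $1-\chi$ to these regions. Put $m_Q=(2\chi_{lh}+\chi_{hh})m_2$ and $Q=\M[m_Q]$. By \eqref{time},
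\[
LV=Q(U,U)+\big(LU-\M[m_2](U,U)\big)+2B(LU,U).
\]
We expand $\mathcal S$ by Taylor's formula. Then we substitute $U=V-B(U,U)$ repeatedly, until $U$ occurs only in terms of degree at least five. The result is
\begin{equation}\label{Veq}
LV=Q(V,V)+\M[m_3](V,V,V)+\M[m_4](V,V,V,V)+\mathcal R,\qquad m_3,m_4\in\Si(N_0).
\end{equation}
Here $\mathcal R$ collects the terms of degree at least five. To check the classes, note that every internal frequency is either an output of $B$ or an input of an outermost $B$. Hence Lemma \ref{mult}(iii) applies. Every term, including those of $\mathcal R$, carries a factor $N_0$. It comes from the outermost operator or, if that operator is $B$, from its argument $LU$.

\section{Estimates of nonresonant interactions}\label{s3}

\subsection{A priori assumptions}

Set $\beta=\frac12-\frac\tau8$ and $\theta=\frac\tau{16}$. Fix an integer $k_0$ much larger than the exponents of all the losses that occur below. We use the norms
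\[
\|f\|_A=\sup_NN^{-1/2}\la N\ra^{k_0}\|P_Nf\|_\infty,\qquad \|f\|_{Y^r}=\|(|\xi|^{-\beta}+|\xi|^r)\hat f\|_2,\qquad |f|_p=\sum_N\la N\ra^r\|P_Nf\|_p,
\]
and we write $Y=Y^1$. The integer $r$ may change from one occurrence to the next, but it stays below a bound $K$ depending only on $k_0$. We then choose, in this order, a small $\kappa>0$, a large $s$, and a small $\e_0$. We put $\delta=\kappa/100$. The constants in exponents such as $O(\kappa)$ do not depend on $\kappa$ or $s$.

In Sections \ref{s3}--\ref{s5} we consider a solution on $[0,T^*]$, $T^*\ge2$, with data \eqref{data}. We assume that for some $\e_1\in[\e,\e^{2/3}]$,
\begin{equation}\label{boot}
\|U(t)\|_{H^s}\le\e_1\la t\ra^{\delta/2},\qquad \|U(t)\|_A\le\e_1\la t\ra^{-1/2},\qquad \|z(t)\|_Y\le\e_1\la t\ra^\kappa .
\end{equation}
On $[0,2]$ these norms are $O(\e)$ by the local theory of Section \ref{s62}. The estimates below are stated for $1\le t\le T^*$.

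Lemma \ref{mult}(i) shows that, for $m\in S(N_0)$,
\begin{equation}\label{crude}
|\M[m]|_2+\|\M[m]\|_{Y^r}\lesssim|f_1|_2\prod_{j\ge2}|f_j|_\infty,\qquad |\M[m]|_\infty\lesssim\prod_{j\ge1}|f_j|_\infty .
\end{equation}
Any of the inputs may play the role of $f_1$.

\begin{lemma}\label{apriori}
For $G=U$ and $G=V$ we have
\begin{gather}
\|G\|_A\lesssim\e_1t^{-\frac12},\quad \|P_NG\|_\infty\lesssim\e_1t^{-\frac12+\delta}N^{\frac12}\la N\ra^{-r},\quad |G|_2\lesssim\e_1t^\delta,\quad \|G\|_{Y^r}\lesssim\e_1t^\kappa,\label{a1}\\
|x\pa_xG|_2\lesssim\e_1t^{1+\delta},\qquad \|z\|_{H^{s/5}}\lesssim\e_1t^3,\qquad \|z\|_{Y^r}\lesssim\e_1t^{2\kappa},\label{a2}\\
\|\mathcal R\|_{Y^r}\lesssim\e_1^2t^{-2+5\delta},\qquad \|\Gamma\mathcal R\|_Y\lesssim\e_1^2t^{-1+5\delta}.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
The three frequencies in $B$ are comparable. Hence $B(U,\cdot)$ is bounded on each of the spaces above, and on $H^s$, with norm $O(\|U\|_A)$. Furthermore, $x\pa_x$ acts on $\M[m]$ by the Leibniz rule, up to the term $-\M[\xi\cdot\nabla m]$, whose symbol is in the same class as $m$. Bounds therefore pass freely between $U$ and $V$.

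Since $\beta<1/2$, Hardy's inequality for the profile gives $\|V\|_{\dot H^{-\beta}}\lesssim\|z\|_{\dot H^{-\beta}}$. This proves the last bound in \eqref{a1}. For the third, use the last one when $N\le1/t$ and the $H^s$ bound when $N>1/t$. For the second, interpolate between the $A$ and $H^s$ bounds.

Since $\beta+\tau<1$, \eqref{Gam} gives $\|x\pa_xG\|_Y\lesssim\e_1\la t\ra^{1+\delta/2}$. Let $g$ be any of $n$, $J$ and $\pa_x|D|^{-\sigma}n$. It follows that $\|\la x\ra\pa_xg\|_2\lesssim\e_1\la t\ra^{1+\delta/2}$. Integration by parts yields, for $1\le j\le s/3$,
\begin{equation}\label{half}
\|\la x\ra^{1/2}g\|_\infty^2+\|\la x\ra^{1/2}\pa_x^jg\|_2^2\lesssim\big(\|g\|_2+\|\la x\ra\pa_xg\|_2\big)\|g\|_{H^{2j}}\lesssim\e_1^2\la t\ra^2 .
\end{equation}
Let $1\le j\le s/4$. By \eqref{Ueq}, each term of $\pa_x^jLU$ is bounded by a product of two factors $\pa_x^ag$, one of which has $a\ge1$. Any further factors are bounded, by interpolation in \eqref{boot}. We give half of the weight $x$ to each of the two factors and obtain $\|x\pa_x^jLU\|_2\lesssim\e_1^2\la t\ra^2$. Now
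\[
L(x\pa_x^jU)=x\pa_x^jLU+\mu v(D)\pa_x^jU,
\]
so $\|x\pa_x^jU\|_2\lesssim\e_1\la t\ra^3$. This proves the second bound in \eqref{a2}. The other two follow by interpolation, since $s$ is large.

For \eqref{a3}, use \eqref{crude} and the usual product estimates for the Taylor remainders. One factor is placed in $L^2$, namely the one on which $x\pa_x$ falls, if there is one. At least four factors are placed in $L^\infty$.
\end{proof}

\subsection{Transversal interactions}

Let $\mathsf H$ be the set of interactions such that
\[
\mu_1=\dots=\mu_k,\qquad \max_{j\ge1}N_j\le1.1\min_{j\ge1}N_j,\qquad \sum_{j\ge1}\operatorname{sgn}\xi_j\ne0 .
\]
These interactions generate the harmonics of a single wave. All others decay faster.

\begin{lemma}\label{trans}
Let $2\le k\le4$, and let $m\in S(N_0)$ vanish on $\mathsf H$. Then
\begin{equation}\label{T}
\|\M[m](V,\dots,V)\|_{Y^r}\lesssim\e_1^2t^{-k/2-\theta}.
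\end{equation}
If $k=2$ and $m$ is supported in the high--high region, then also
\begin{equation}\label{Thh}
\|\M[m](V,V)\|_{H^{k_0/2}}\lesssim\e_1^2t^{-3/2+\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity reduces \eqref{T} to two cases. In the dyadic bounds we omit a factor $\e_1^2t^{O(\kappa)}$. We also omit the rapid decay in $N_{\max}\ge1$, which is provided by Lemma \ref{apriori} and absorbs the losses.

\emph{Case 1: there are inputs $j,h$ as in \eqref{far}, with $N_h\sim N_{\max}$.} We apply \eqref{space} to $m/(i(v_j-v_h))$. Each input $l\ne j,h$ is placed in $L^\infty$ and contributes the summable factor $t^{-1/2}N_l^{1/2}$.

Two of the three resulting terms have symbols in $S(N_0N_j^{\tau-1})$ and have $y=z$ or $y=V$ in slot $j$. We estimate the slots $(j,h)$ in $L^2\times L^\infty$ or in $L^\infty\times L^2$, using $\|P_{N_j}y\|_2\lesssim N_j^\beta\|y\|_Y$ and Bernstein's inequality. This gives
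\[
N_0^{1-\beta}N_h^\beta N_j^{7\tau/8}\min\big(1,(tN_j)^{-1/2}\big),
\]
whose sum is $O(t^{-7\tau/8})$. The term with $z$ in slot $h$ gives $t^{-1/2}(N_0/N_h)^{1-\beta}N_j^{\tau+1/2}$, whose sum is $O(t^{-1/2})$. Therefore $t\|\M[m]\|_{Y^r}\lesssim\e_1^2t^{-(k-2)/2-7\tau/8+O(\kappa)}$.

\emph{Case 2: the inputs have the same family, their moduli agree up to a factor $1.1$, and their signs sum to zero.} Then $\xi_0=\sum_j\operatorname{sgn}(\xi_j)(|\xi_j|-|\xi_1|)$. By \eqref{near}, $m=\sum_j(v_j-v_1)m^{(j)}$ with $m^{(j)}\in S(N_1^{1+\tau})$. After \eqref{space}, the symbols lie in $S(N_1^\tau)$. We estimate the output either directly in $L^2$, or in $L^1$ followed by Bernstein's inequality. This gives
\[
t\|P_{N_0}\M[m]\|_2\lesssim\sum_{N_1}N_1^\tau\,t^{-(k-2)/2}\min(t^{-1/2},N_0^{1/2}).
\]
Since $\sum_{N_0}N_0^{-\beta}\min(t^{-1/2},N_0^{1/2})\lesssim t^{-\tau/8}$, we obtain \eqref{T}.

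In the high--high region, $|\xi_0|=\big||\xi_1|-|\xi_2|\big|$. Thus \eqref{near} and \eqref{space} express $t\M[m]$ through symbols in $S(N_2^\tau)$ applied to $(y,V)$, with $y=z$ or $y=V$. By Lemma \ref{mult}(ii), the $H^{k_0/2}$ norm of each such term is $O(\|y\|_2\|V\|_A)$. This is \eqref{Thh}.
\end{proof}

Unbalanced operators vanish on $\mathsf H$. Hence \eqref{Veq}, \eqref{crude}, \eqref{a3} and \eqref{T} give
\begin{equation}\label{LV}
|LV|_2\lesssim\e_1^2t^{-1+3\delta},\qquad |LV|_\infty\lesssim\e_1^2t^{-1-\theta}.
\end{equation}

For a cubic symbol $m$, we write $m^\flat$ for its product with a cutoff that equals $1$ on $\mathsf H$. The cutoff is supported where the inputs have the same family and their moduli agree up to a factor $1.2$. All four frequencies are then comparable. If $m\in S(N_0)$, then \eqref{T} applies to $m-m^\flat$.

\section{Weighted estimates}\label{s4}

The goal of this section is the following improvement of the last bound in \eqref{boot}.

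\begin{proposition}\label{weighted}
We have $\|z(t)\|_Y\lesssim\e t^\kappa$.
\end{proposition}

We call $F$ \emph{acceptable} if $\|F\|_Y\lesssim\e_1^2t^{-1+\kappa}$. The letter $\mathcal C$ denotes any trilinear operator with a symbol in $\Si(1)$ that is supported where $N_3\ge1000\max(1,N_1,N_2)$. Such an operator may lose derivatives on its third argument.

\subsection{The equation for $z$}

\begin{lemma}\label{cubic}
Let $m\in\Si(N_0)$ be a cubic symbol. Then $\M[m](V,V,V)$ is acceptable, and $\M[m](V,V,z)$ equals $\mathcal C(V,V,z)$ up to an acceptable term.
\end{lemma}

\begin{proof}
The $Y$ norm of a dyadic piece of $\M[m](V,V,y)$ is at most
\[
C\e_1^2t^{-1}N_0^{1-\beta}(N_1N_2)^{1/2}N_3^\beta\,\la N_{\max}\ra^C\la N_1\ra^{-k_0}\la N_2\ra^{-k_0}\|P_{N_3}y\|_Y .
\]
This is summable over $N_3\lesssim\max(1,N_1,N_2)$. For $y=V$ it is summable over all frequencies, by the last bound in \eqref{a1}.
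\end{proof}

\begin{lemma}\label{subst}
Let $Q_1,Q_2$ be unbalanced, and let $b_3,b_4\in\Si(N_0)$. Suppose that
\[
\mathcal N=Q_2(V,V)+\M[b_3](V,V,V)+\M[b_4](V,V,V,V),
\]
possibly with $\mathcal R$ added. Then $tQ_1(\mathcal N,V)$ and $tQ_1(V,\mathcal N)$ have the form $\mathcal C(V,V,z)$ up to acceptable terms.
\end{lemma}

\begin{proof}
We treat the parts of $\mathcal N$ separately.

$\bullet$ \emph{The terms $\M[b_3-b_3^\flat]$, $\M[b_4]$ and $\mathcal R$.} They are $O(\e_1^2t^{-3/2+4\delta})$ in $|\cdot|_2$. Their contributions are acceptable by \eqref{crude}.

$\bullet$ \emph{The term $\M[b_3^\flat]$.} By Lemma \ref{mult}(iii), the composite is a quartic operator with symbol in $S(N_0)$. On $\mathsf H$, the three frequencies of $Q_1$ agree up to a factor $5$, so the symbol vanishes there. We apply \eqref{T} with $k=4$.

$\bullet$ \emph{The high--high part of $Q_2$.} Lemma \ref{mult}(i) and (ii) give
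\[
\|Q_1(F,V)\|_Y+\|Q_1(V,F)\|_Y\lesssim\|F\|_{H^{k_0/2}}\|V\|_A .
\]
By \eqref{Thh}, the contribution is acceptable.

$\bullet$ \emph{The low--high part of $Q_2$.} Let $1$ and $2$ be the low and high inputs of $Q_2$, and let $3$ be the other input of $Q_1$. The composite has a real symbol $m\in S(N_0N_2)$. Its support is covered by the following cases, where $\ll$ indicates a ratio below $1/50$.
\begin{enumerate}
\item[(a)] $N_2\ll N_3$. We choose $(j,h)=(2,3)$.
\item[(b)] $N_3\ll N_2$. We choose $h=2$, and $j\in\{1,3\}$ with $N_j\sim\max(N_1,N_3)$.
\item[(c)] $N_0\ll N_2\sim N_3$ and $N_1\ge N_0/4$. We choose $(j,h)=(1,2)$.
\item[(d)] $N_0\ll N_2\sim N_3$ and $N_1\le N_0/2$.
\end{enumerate}
In (a)--(c) we use \eqref{far} and \eqref{space}. The term with $z$ in slot $h$ has a symbol in $\Si(N_0)$, so Lemma \ref{cubic} applies to it. The other two terms have symbols in $S(N_0N_2N_j^{\tau-1})$ and have $z$ or $V$ in slot $j$. Let $l$ be the remaining input. The losses are absorbed by the factor $V$ in slot $h$, and the dyadic pieces are bounded in $Y$ by
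\[
C\e_1^3t^{-1+\kappa}\,N_0^{1-\beta}N_2\,N_j^{\tau-1+\beta}N_l^{1/2}N_h^{1/2}\la N_h\ra^{-5}.
\]
In (a) the total power of $N_2$ is $\tau+\beta$. In (b), summation over $N_l\lesssim N_j$ leaves $N_j^{7\tau/8}$. In (c), summation over $N_0\lesssim N_j$ leaves $N_j^\tau$. So all the sums converge.

In (d) we have $|\xi_2+\xi_3|\sim N_0$. By \eqref{near}, $(v_2-v_3)^{-1}\in S(N_2^{1+\tau}/N_0)$. After \eqref{space} for the pair $(2,3)$, the symbols lie in $S(N_2^{1+\tau})$. The dyadic pieces are bounded by
\[
C\e_1^3t^{-1+\kappa}N_0^{-\beta}N_1^{1/2}N_2\la N_2\ra^{-2}.
\]
This is summable over $N_1\lesssim N_0\lesssim N_2$, because $\beta<1/2$.
\end{proof}

\begin{lemma}\label{zeq}
Let $\mathcal P=\M[m_Q\xi_0/\xi_2]$. There is a function $\tz$ such that $\|z-\tz\|_{Y^r}\lesssim\e_1^2t^{3\delta}$ and
\begin{equation}\label{tz}
L\tz=\mathcal P(V,\tz)+\mathcal C(V,V,\tz)+F,\qquad F\text{ acceptable}.
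\end{equation}
\end{lemma}

\begin{proof}
We apply $\Gamma$ to \eqref{Veq}. The term $\Gamma\mathcal R$ is acceptable by \eqref{a3}.

For the quadratic term, \eqref{comm} with $h=2$ gives
\[
\Gamma Q(V,V)=\mathcal P(V,z)+\M[\xi_0\pa_{02}m_Q]+t\M[i\Phi b_2],\qquad b_2=\frac{\xi_0(v_0-v_2)}{\Phi}\,m_Q .
\]
The middle term is acceptable by \eqref{T}. We claim that $\xi_0(v_0-v_2)/\Phi\in S(1)$ on the support of $m_Q$. In the low--high region with $\mu_0=\mu_2$, the numerator belongs to $S(N_1N_2^{-\tau})$. In the other cases it belongs to $S(N_0^{1-\tau})$. In each case the claim follows from Lemma \ref{phase}. Thus $\M[b_2]$ is unbalanced.

For $k=3,4$, we split $m_k$ into pieces $m$ on which a given input $h$ has $N_h\sim N_{\max}$. We apply \eqref{comm} and insert \eqref{div}. To the terms containing $v_j-v_h$ we apply \eqref{space} with the symbol $w_{0h}w_{jh}^{-1}\xi_jm\in\Si(N_0N_j)$. We find that
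\[
\Gamma\M[m_k]=t\M[i\Phi b_k]+\text{terms with symbols in }\Si(N_0),
\]
where $b_k\in\Si(N_0)$ is the sum of the symbols $w_{0h}m$. In the last terms, at most one input is $z$ and the others are $V$. They are covered by Lemma \ref{cubic} if $k=3$, and they are acceptable by \eqref{crude} if $k=4$.

For $k=2,3,4$, identity \eqref{time} gives
\[
t\M[i\Phi b_k]=L\big(t\M[b_k]\big)-\M[b_k]-t\sum_l\M[b_k](\dots,LV,\dots).
\]
The term $\M[b_k]$ is acceptable. The last sum is acceptable for $k\ge3$, by \eqref{crude} and \eqref{LV}. For $k=2$ it is covered by Lemma \ref{subst}.

Now put $\mathcal N=\sum_{k=2}^4\M[b_k](V,\dots,V)$ and $\tz=z-t\mathcal N$. By \eqref{crude} and \eqref{T}, $\|t\mathcal N\|_{Y^r}\lesssim\e_1^2t^{3\delta}$. It remains to replace $z$ by $\tz$ on the right-hand side. The term $\mathcal C(V,V,t\mathcal N)$ is acceptable. Since $\mathcal P$ is unbalanced, Lemma \ref{subst} applies to $\mathcal P(V,t\mathcal N)$.
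\end{proof}

In particular,
\begin{equation}\label{tzb}
\|\tz\|_Y\lesssim\e_1t^\kappa,\qquad \|\tz\|_{Y^r}\lesssim\e_1t^{2\kappa},\qquad \|L\tz\|_Y\lesssim\e_1^2t^{-1/2+3\kappa}.
\end{equation}

\subsection{Proof of Proposition \ref{weighted}}

We first deal with the terms that lose derivatives.

\begin{lemma}\label{quartic}
For every $\mathcal C$ there is a function $E_4(t)=O(\e_1^4)$ such that
\[
\la\mathcal C(V,V,\tz),\tz\ra_{L^2}=\frac{d}{dt}E_4+O(\e_1^4t^{-5/4}).
\]
\end{lemma}

\begin{proof}
Write $\xi_4=-\xi_0$, and symmetrize the symbol $m$ in the two factors $V$ and in the two factors $\tz$. Both factors $\tz$ have frequency comparable to $N_{\max}\ge1$. We place them in $L^2$, where by \eqref{tzb} they absorb the losses at the cost of $t^{4\kappa}$. There are three cases.

\emph{Case 1: $\mu_1\ne\mu_2$, or $N_1$ and $N_2$ differ by a factor of at least $1.1$.} We may assume $N_1\lesssim N_2$. By \eqref{far}, $m=(v_1-v_2)m'$ with $m'\in S(N_1^\tau)$. We apply \eqref{space} and use $\|P_Ny\|_\infty\lesssim N^{1/2+\beta}\|y\|_Y$ for $y=z$ and $y=V$. The dyadic pieces are bounded by
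\[
C\e_1^4t^{-3/2+O(\kappa)}\big(N_1^{7\tau/8}N_2^{1/2}+N_1^{\tau+1/2}N_2^{\beta-1/2}\big)\la N_{\max}\ra^{-2},
\]
which is summable.

In the other two cases, $\mu_1=\mu_2$ and $N_1,N_2$ agree up to a factor $1.2$.

\emph{Case 2: $\xi_1\xi_2<0$ and $\mu_3=\mu_0$.} At a point $(\xi_1,-\xi_1,\xi_3,-\xi_3)$, changing all signs has the same effect as the two symmetries. Since $m$ is odd, it vanishes at such a point. Therefore $m/(\xi_1+\xi_2)\in S(1/N_1)$. By \eqref{near}, again $m=(v_1-v_2)m'$ with $m'\in S(N_1^\tau)$. We conclude as in Case 1.

\emph{Case 3: $\xi_1\xi_2>0$ or $\mu_3\ne\mu_0$.} If $\mu_3\ne\mu_0$, then $|\Phi|\gtrsim N_3$. Otherwise $\xi_1\xi_2>0$, and the monotonicity of $v$ gives
\[
|\Phi|\ge\sum_{j=1,2}N_j\big(q(\xi_j)-v(\xi_j)\big).
\]
In both situations $1/\Phi\in S(N_1^{\tau-1})$. Put $E_4=\la\M[m/(i\Phi)](V,V,\tz),\tz\ra$, with $m$ restricted to this case. The two factors $V$ supply a factor $N_1$, so $|E_4|\lesssim\e_1^4t^{-1+O(\kappa)}$.

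By \eqref{time}, the derivative of $E_4$ is the given form plus terms containing $LV$ or $L\tz$. We estimate these using \eqref{tzb} and the bound $\|P_NLV\|_\infty\lesssim N^{1/2}\e_1^2t^{-1+3\delta}$, which follows from \eqref{LV}. They are $O(\e_1^4t^{-3/2+O(\kappa)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Let $\Lambda(\xi)=|\xi|^{-\beta}+|\xi|$. By \eqref{tz},
\begin{equation}\label{E2}
\frac{d}{dt}\frac12\|\tz\|_Y^2=\la\mathcal P(V,\tz),\tz\ra_Y+\la\mathcal C(V,V,\tz),\tz\ra_Y+O(\e_1^3t^{-1+2\kappa}).
\end{equation}
Let $a$ be the symbol of the first form on the right, symmetrized in the two factors $\tz$. This means symmetrization under the exchange of $(\mu_2,\xi_2)$ and $(\mu_0,-\xi_0)$, which preserves $\Phi$. We claim that
\begin{equation}\label{aPhi}
\frac a\Phi\in S\Big(\Lambda(\xi_0)\Lambda(\xi_2)\min\Big(\frac{N_0}{N_2},\frac{N_2}{N_0}\Big)^{1/2}\Big).
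\end{equation}
In the high--high region the original symbol lies in $S(\Lambda(\xi_0)^2N_0^2/N_2)$, and Lemma \ref{phase} suffices. The same lemma suffices in the low--high region with $\mu_0\ne\mu_2$.

Now consider the low--high region with $\mu_0=\mu_2$. The summand $j=1$ in \eqref{m2} lies in $S(N_1^{1-\tau})$. The summand $j=2$ lies in $S(N_2)$ and is odd in $\xi_2$. The exchange replaces $\xi_2$ by $-\xi_2-\xi_1$, so the symmetrization of this summand gains a factor $N_1/N_2$. Hence $a\in S(\Lambda(\xi_2)^2N_1^{1-\tau})$, and \eqref{aPhi} follows.

Define $\mathcal K$ so that the form $\la\mathcal K(f,y),y'\ra_Y$ has the real symbol $a/(i\Phi)$. The symbol of $\la\mathcal P(f,y),y'\ra_Y$ also belongs to the class in \eqref{aPhi}. Schur's test therefore gives, for $\mathcal T=\mathcal K$ and $\mathcal T=\mathcal P$,
\begin{equation}\label{Schur}
\|\mathcal T(P_Nf,P_{\le R}y)\|_Y\lesssim\la N+R\ra^C\|P_Nf\|_\infty\|y\|_Y,\qquad \|\mathcal T(f,y)\|_Y\lesssim|f|_\infty\|y\|_{Y^r}.
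\end{equation}
Set $E_3=\la\mathcal K(V,\tz),\tz\ra_Y$. Then $E_3=O(\e_1^3)$, and by \eqref{time},
\[
\frac{d}{dt}E_3=\la\mathcal P(V,\tz),\tz\ra_Y+\la\mathcal K(LV,\tz),\tz\ra_Y+2\la\mathcal K(V,\tz),L\tz\ra_Y .
\]
The second term is $O(\e_1^4t^{-1-\theta+O(\kappa)})$ by \eqref{LV}. In the third we insert \eqref{tz}. The contributions of $\mathcal C$ and $F$ are $O(\e_1^4t^{-3/2+O(\kappa)})$. There remains
\[
2\sum_{N,N'}\la\mathcal K(P_NV,\tz),\mathcal P(P_{N'}V,\tz)\ra_Y .
\]
We cut the common output frequency of the two operators at $10^4\max(1,N,N')$. By \eqref{Schur}, the lower parts add up to
\[
O\big(\|V\|_A^2\|\tz\|_Y^2\big)=O(\e_1^4t^{-1+2\kappa}).
\]
In the upper parts both interactions are low--high, and the product of the symbols is purely imaginary. So they add up to a form $\la\mathcal C(V,V,\tz),\tz\ra_{L^2}$. The second term in \eqref{E2} has this form as well.

Lemma \ref{quartic} now gives
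\[
\frac{d}{dt}\Big(\frac12\|\tz\|_Y^2-E_3-E_4\Big)=O(\e_1^3t^{-1+2\kappa}).
\]
We integrate from $t=1$, and use $\e_1^3\le\e^2$ together with the bound for $z-\tz$.
\end{proof}

\section{$L^\infty$ decay estimates}\label{s5}

Let $\hat f_\mu=e^{it\mu\omega}\hat V_\mu$ be the profile of $V$. Put
\[
\nu=16\kappa/\tau,\qquad I_t=\{t^{-\nu}\le|\xi|\le t^\nu\},\qquad \e_2=(\e\e_1)^{1/2}.
\]
Interpolating Proposition \ref{weighted} with the $H^{s/5}$ bound in \eqref{a2} gives $\|z\|_{Y^r}\lesssim\e_2t^{2\kappa}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
\sup_{|\xi|\sim N}|\hat f|+\|\pa_\xi\widehat{P_Nf}\|_1\lesssim\e_2t^{2\kappa}N^{-\tau/8}\la N\ra^{-k_0-4}.
\end{equation}
We have to remove the factor $t^{2\kappa}$.

\subsection{Linear flow}

\begin{lemma}\label{lin}
Let $\hat g$ be supported in $|\xi|\sim N$, and put $d_N=N^{(1+\tau)/2}\la N\ra$. Then
\[
\|e^{\pm it\omega(D)}g\|_\infty\lesssim t^{-1/2}d_N\|\hat g'\|_1 .
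\]
If $N\in I_t$, then also
\[
\|e^{\pm it\omega(D)}g\|_\infty\lesssim t^{-1/2}d_N\|\hat g\|_\infty+t^{-5/8+O(\nu)}\|\hat g\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{v}, $|\omega''|\gtrsim d_N^{-2}$ on the support. The first bound is then van der Corput's lemma \cite[Chapter VIII]{St}. For the second, work on each half-line and let $\xi_*$ minimize $|x\pm tv(\xi)|$ over $|\xi|\sim N$. On $|\xi-\xi_*|\le t^{-1/4}$ we use the same lemma, noting that the variation of $\hat g$ there is at most $Ct^{-1/8}\|\hat g'\|_2$. Elsewhere the derivative of the phase is monotone and at least $t^{3/4-O(\nu)}$ in modulus, and we integrate by parts.
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{ode}
There are real functions $\gamma_\mu$, independent of the solution, and a function $g$ such that $\|\hat g-\hat f\|_2\lesssim\e_1^2t^{-1/2}$ and
\begin{equation}\label{ODE}
\Big\|\pa_t\hat g_\mu-\frac{i\gamma_\mu}{t}|\hat f_\mu|^2\hat g_\mu\Big\|_{L^2(I_t)}\lesssim\e_1^2t^{-1-\theta}.
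\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Veq} and Lemma \ref{trans}, $LV=\M[m_3^\flat](V,V,V)+O_{L^2}(\e_1^2t^{-1-\theta})$. Let $m^{\rm nr}$ be the part of $m_3^\flat$ on which $\xi_1,\xi_2,\xi_3$ have the same sign, or $\mu_0\ne\mu_1$. There $1/\Phi\in S(N_0^{\tau-1})$. This follows from \eqref{low} if $\mu_0=\mu_1$, and from $|\Phi|\ge\omega(N_0)$ otherwise.

Let $g$ be the profile of $V-\M[m^{\rm nr}/(i\Phi)](V,V,V)$. The first claim follows from \eqref{a1}. By \eqref{time} and \eqref{LV}, up to an error $O_{L^2}(\e_1^2t^{-1-\theta})$,
\begin{equation}\label{res}
\pa_t\hat g_\mu(\xi)=\iint e^{it\Phi}m^{\rm r}\,\hat f_\mu(\xi+a)\hat f_\mu(\xi+b)\overline{\hat f_\mu(\xi+a+b)}\,da\,db .
\end{equation}
Here $m^{\rm r}$ is purely imaginary. On its support, $\xi+a$, $\xi+b$ and $\xi+a+b$ have the sign of $\xi$ and are comparable to it. The phase is
\[
\Phi=\mu\big(\omega(\xi)-\omega(\xi+a)-\omega(\xi+b)+\omega(\xi+a+b)\big)=\mu ab\int_0^1\!\!\int_0^1\omega''(\xi+\vartheta a+\vartheta'b)\,d\vartheta\,d\vartheta' .
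\]

Fix a dyadic $N$ with $|\xi|\sim N$, where $\xi\in I_t$, and localize $\hat f$ to $|\xi|\sim N$. Its $H^1$ norm is then $O(\e_1t^{O(\nu)})$. We mollify it at the scale $t^{-1/8}/100$. This changes it by $O(\e_1t^{-1/8+O(\nu)})$ in $L^2$. By Lemmas \ref{mult} and \ref{lin}, the integral in \eqref{res} changes by $O(\e_1^3t^{-9/8+O(\nu)})$ in $L^2$. So does $t^{-1}|\hat f|^2\hat f$.

In the mollified integral we replace $b$ by the variable $b'=\Phi/(\mu a)$. This is allowed, since $\pa_bb'=\int_0^1\omega''(\xi+b+\vartheta a)\,d\vartheta$ has modulus at least $t^{-O(\nu)}$. The new amplitude $\mathcal A$ satisfies $\|\mathcal A\|_{H^4}\lesssim\e_1^3t^{1/2+O(\nu)}$. By Parseval's formula,
\[
\iint e^{i\mu tab'}\mathcal A(a,b')\,da\,db'=\frac{2\pi}{t}\mathcal A(0,0)+O\big(t^{-2}\|\mathcal A\|_{H^4}\big).
\]
Define $i\gamma_\mu(\xi)=2\pi|\omega''(\xi)|^{-1}m^{\rm r}|_{a=b=0}$. We sum over the $O(1+\log t)$ values of $N$ and replace one factor $\hat f$ by $\hat g$. Since $\theta<1/8$, this gives \eqref{ODE}.
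\end{proof}

\begin{proposition}\label{decay}
We have $\|U(t)\|_A\lesssim\e_2t^{-1/2}$.
\end{proposition}

\begin{proof}
Let $T\ge2$ be dyadic and $T\le t\le2T$. Since $\gamma_\mu$ is real, \eqref{ODE} shows that $|\hat f_\mu(t)|-|\hat f_\mu(T)|$ is $O(\e_1^2T^{-\theta})$ in $L^2(I_T)$. It is $O(\e_1T^{O(\nu)})$ in $H^1(I_T)$. By interpolation,
\begin{equation}\label{incr}
\big\||\hat f_\mu(t)|-|\hat f_\mu(T)|\big\|_{L^\infty(I_T)}\lesssim\e_1^{3/2}T^{-\theta/3}\le\e T^{-\theta/3}.
\end{equation}
We claim that
\begin{equation}\label{Z}
|\hat f(t,\xi)|\lesssim\e_2|\xi|^{-\tau/4}\la\xi\ra^{-k_0-3}.
\end{equation}
Let $T_\xi\ge2$ be the first dyadic number with $\xi\in I_{T_\xi}$. For $t\le T_\xi$, the claim follows from \eqref{var} and the choice of $\nu$. For later times we add up the increments \eqref{incr}. Their sum is $O(\e T_\xi^{-\theta/3})$. This is small enough because $|\xi|\le T_\xi^\nu$ and $k_0\nu\ll\theta$.

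For $N\in I_t$ we use \eqref{Z} and the second bound of Lemma \ref{lin}. For $N\notin I_t$ we use \eqref{var} and the first bound. In both cases
\[
\|P_NV\|_\infty\lesssim\e_2t^{-1/2}N^{1/2}\la N\ra^{-k_0}.
\]
Finally, $\|U-V\|_A\lesssim\e_1^2t^{-1}$.
\end{proof}

\section{Global-in-time well-posedness}\label{s6}

\subsection{Energy estimates}

\begin{proposition}\label{energy}
As long as $\mathsf a=\|U\|_A$ is small, there is a functional $\mathfrak E\sim\|U\|_{H^s}^2$ such that $\frac{d}{dt}\mathfrak E\lesssim\mathsf a^2\mathfrak E$.
\end{proposition}

\begin{proof}
We compute as if the solution were smooth; the usual regularization justifies this. Let $\mathsf g(\rho)=P'(\rho)/\rho$. Let $\Pi''=\mathsf g$, with $\Pi(1)=\Pi'(1)=0$. The energy
\[
\mathcal E=\int\tfrac12\rho u^2+\Pi(\rho)+\tfrac12(|D|^{-\tau}n)^2\,dx\sim\|U\|_2^2
\]
is conserved.

\emph{Step 1: the cubic terms.} The functions $h_1=\pa_x^sn$ and $h_2=\pa_x^su$ satisfy
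\begin{equation}\label{h}
\pa_th_1+u\pa_xh_1+\rho\pa_xh_2=r_1,\qquad \pa_th_2+u\pa_xh_2+(\mathsf g+|D|^{-\sigma})\pa_xh_1=r_2,
\end{equation}
where $r_1=-[\pa_x^s,u]\pa_xn-[\pa_x^s,n]\pa_xu$ and $r_2=-[\pa_x^s,u]\pa_xu-[\pa_x^s,\mathsf g]\pa_xn$. Put
\[
E_s=\frac12\int\mathsf gh_1^2+\rho h_2^2+(|D|^{-\tau}h_1)^2\,dx .
\]
Then $\mathcal E+E_s\sim\|U\|_{H^s}^2$, and
\begin{equation}\label{Es}
\begin{aligned}
\frac{d}{dt}E_s=\int&\tfrac12\big(\pa_t\mathsf g+\pa_x(\mathsf gu)\big)h_1^2+\pa_x(\mathsf g\rho)h_1h_2+\pa_x\rho\;h_2|D|^{-\sigma}h_1\\
&-u\,\pa_xh_1|D|^{-\sigma}h_1+r_1(\mathsf g+|D|^{-\sigma})h_1+\rho r_2h_2\;dx .
\end{aligned}
\end{equation}
By the Moser estimates, the terms of degree at least four are $O(\mathsf a^2\|U\|_{H^s}^2)$.

We express the cubic terms through $Z_\mu=q(D)n+\mu u$. They form a trilinear expression $\mathcal T(Z,Z,Z)$ whose symbol lies in $S(N_{\min}\la N_{\max}\ra^{2s})$, without loss. Indeed, in all terms but one, every factor carries at least one derivative. For the exceptional term $u\,\pa_xh_1|D|^{-\sigma}h_1$, we symmetrize in the two factors $h_1$.

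We have $\|Z\|_{H^s}\sim\|U\|_{H^s}$. Moreover, $LZ_\mu=-q(D)\pa_x(nu)-\mu u\pa_xu-\mu(\mathsf g-1)\pa_xn$, and therefore
\[
\|P_NZ\|_\infty\lesssim\mathsf a\la N\ra^{2-k_0},\qquad \|P_NLZ\|_\infty\lesssim\mathsf a^2\la N\ra^{2-k_0},\qquad \|LZ\|_{H^{s-1}}\lesssim\mathsf a\|U\|_{H^s}.
\]

\emph{Step 2: the corrections.} Let $\mathcal T_\mu$ be the part of $\mathcal T$ in which $N_{\max}\ge100\max(1,N_{\min})$ and both large frequencies have the family $\mu$. Let $\mathcal T'=\mathcal T-\mathcal T_+-\mathcal T_-$.

Divide the symbol of $\mathcal T'$ by $i\Phi$, and call the resulting form $E'$. By Lemma \ref{phase}, its symbol has size $N_{\min}^\tau\la N_{\min}\ra^C\la N_{\max}\ra^{2s-1}$, with $C$ independent of $s$. We place the lowest frequency in $L^\infty$ and obtain from \eqref{time}
\[
|E'|\lesssim\mathsf a\|U\|_{H^s}^2,\qquad \frac{d}{dt}E'=\mathcal T'+O(\mathsf a^2\|U\|_{H^s}^2).
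\]

Let $\psi$ be an even cutoff that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Put $H_\mu=\psi(D)\pa_x^sZ_\mu$. Then $\mathcal T_\mu=\la T(Z)H_\mu,H_\mu\ra$, where $T(Z)$ is linear in $Z$ and has norm $O(\mathsf a)$ on $L^2$. Dividing its bilinear symbol by $i\Phi$ gives an operator $K(Z)$. By Lemma \ref{phase}, $K(Z)$ is a pseudodifferential operator of class $S^0_{1,0}$. Its seminorms, up to the fixed order needed below, are $O(\mathsf a)$. Those of $K(LZ)$ are $O(\mathsf a^2)$. For any function $H$ of the family $\mu$, \eqref{time} gives
\begin{equation}\label{KH}
\frac{d}{dt}\la K(Z)H,H\ra=\la T(Z)H,H\ra+\la K(LZ)H,H\ra+\la K(Z)LH,H\ra+\la K(Z)H,LH\ra .
\end{equation}

\emph{Step 3: no loss of derivatives.} We apply \eqref{KH} to the diagonal variable
\[
\tilde H=\Op(\psi\ell)h_1+\mu\psi(D)h_2,\qquad \ell(t,x,\xi)=\Big(\frac{\mathsf g+|\xi|^{-\sigma}}{\rho}\Big)^{1/2}.
\]
We have $\|\tilde H-H_\mu\|_2\lesssim\mathsf a\|U\|_{H^s}$. The row vector $(\ell,\mu)$ is a left eigenvector of the symbol of \eqref{h}, with eigenvalue $\xi(u+\mu\rho\ell)$. Let $\tilde\psi$ be a cutoff like $\psi$, equal to $1$ on the support of $\psi$. The composition formula \cite[Chapter VI]{St} gives
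\[
L\tilde H=-i\Op(\lambda)\tilde H+O_{L^2}(\mathsf a\|U\|_{H^s}),\qquad \lambda=\tilde\psi(\xi)\big(\xi u+\mu\xi\rho\ell-\mu\omega(\xi)\big).
\]
Indeed, each error term has order zero and has a coefficient that vanishes with $(n,u)$.

The symbol $\lambda$ is real and of order one, with seminorms $O(\mathsf a)$. Hence $\Op(\lambda)^*K(Z)-K(Z)\Op(\lambda)$ has norm $O(\mathsf a^2)$ on $L^2$. By \eqref{KH}, the quantity $E_\mu=\la K(Z)\tilde H,\tilde H\ra$ satisfies
\[
|E_\mu|\lesssim\mathsf a\|U\|_{H^s}^2,\qquad \frac{d}{dt}E_\mu=\mathcal T_\mu+O(\mathsf a^2\|U\|_{H^s}^2).
\]
The functional $\mathfrak E=\mathcal E+E_s-E'-E_+-E_-$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s62}

\emph{Local theory.} By neutrality, $|\hat n_0(\xi)|\lesssim\e|\xi|^{1/2}$. Since $\beta+\tau<1$, \eqref{data} gives
\[
\|U(0)\|_{H^s}+\|x\pa_xU(0)\|_{H^{s-1}}+\|U(0)\|_Y+\|\Gamma U(0)\|_Y\lesssim\e .
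\]
Identity \eqref{Es} gives $|\frac{d}{dt}E_s|\lesssim\mathsf a\|U\|_{H^s}^2$, and $\mathsf a\lesssim\|U\|_{H^{k_0}}$. The standard energy method therefore yields a unique local solution; compare \cite{CJ,CJL}. It continues as long as $\|U\|_{H^s}$ stays finite and $\mathsf a$ stays small.

The weighted norms persist as well. To see this, repeat the argument around \eqref{half} with the bounded weights $\la x\ra/\la x/R\ra$. This gives a linear Gr\"onwall inequality, uniformly in $R$, and shows that $x\pa_xU$ is locally bounded in time with values in $H^{s/5}$. Duhamel's formula for $L\Gamma U=\Gamma LU$ then shows that $\Gamma U$, and hence $z$, is continuous with values in $Y$. In particular, the three norms in \eqref{boot} are continuous in time, and they are $O(\e)$ on $[0,2]$.

\emph{Global existence.} Take $\e_1=C_1\e$, and let $[0,T^*]$ be an interval on which \eqref{boot} holds. Propositions \ref{energy}, \ref{weighted} and \ref{decay} give
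\[
\|U\|_{H^s}\le C\e\la t\ra^{C\e_1^2},\qquad \|z\|_Y\le C\e\la t\ra^\kappa,\qquad \|U\|_A\le CC_1^{1/2}\e\la t\ra^{-1/2}.
\]
Here $C$ does not depend on $C_1$ or $T^*$. If $C_1$ is large and then $\e_0$ is small, these bounds improve \eqref{boot} by a factor $2$. By continuity, the solution is global and \eqref{boot} holds for all times. This proves \eqref{bounds}.

\emph{Modified scattering.} Fix a family and drop it from the notation. Put
\[
\Theta(t,\xi)=\gamma(\xi)\int_1^t|\hat f(t',\xi)|^2\,\frac{dt'}{t'},\qquad G=e^{-i\Theta}\hat g .
\]
Let $T\le t\le2T$. By \eqref{ODE}, $\|G(t)-G(T)\|_{L^2(I_T)}\lesssim T^{-\theta}$. By the last bound in \eqref{a1}, the $L^2$ norm of $G(t)$ outside $I_T$ is $O(T^{\kappa-\beta\nu}+T^{-1/2})$, and $\beta\nu>\kappa$. Hence $G(t)$ converges in $L^2$ to some $G_\infty$.

By \eqref{incr}, for almost every $\xi$ the modulus $|\hat f(t,\xi)|$ converges to $|G_\infty(\xi)|$ at a polynomial rate. Therefore $\Theta-\gamma|G_\infty|^2\log t$ has a pointwise limit $\Theta_\infty$. Set $F=e^{i\Theta_\infty}G_\infty$. Both $\|U-V\|_2$ and $\|\hat f-\hat g\|_2$ tend to zero, so dominated convergence gives \eqref{scat}. \qed

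\end{document}
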